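\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Star}{star}
\newcommand{\bigO}{\mathcal{O}}

\title{A short proof of the quadratic time bound\\ for minimum $r$-star covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a minimum cover of a simple
orthogonal polygon by $r$-stars can be found in quadratic time. The theorem was
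announced by Mezei in 2023. We use a different greedy algorithm, and show that
the original one can return a cover that is not minimum.
\end{abstract}

\section{Introduction}

The art gallery problem asks for the fewest guards that together see every point
of a polygon. For line of sight vision the worst case is well understood:
$\lfloor n/3\rfloor$ guards suffice in a simple polygon with $n$
vertices~\cite{Chv}, and $\lfloor n/4\rfloor$ suffice if the polygon is
orthogonal~\cite{KKK}. Finding the optimum for a given simple orthogonal polygon
is \textsc{NP}-hard~\cite{SH}.

\medskip

A weaker kind of vision makes the problem tractable. Let $P$ be the closed
region bounded by a simple orthogonal polygon. Two points are
\emph{$r$-visible} from each other if they lie in a common non-degenerate
axis-parallel rectangle inside $P$. A region of $P$ is an \emph{$r$-star} if all
of it is $r$-visible from one of its points, called a \emph{center}. Worman and
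Keil obtained the first polynomial algorithm by proving that an associated graph
is perfect.

\begin{theorem}[Worman and Keil~\cite{WK}]
There is an $\widetilde{\bigO}(n^{17})$ time algorithm that covers a simple
orthogonal polygon by the fewest possible $r$-stars.
\end{theorem}

Much faster algorithms are known for special polygons. Horizontally convex ones
take quadratic time~\cite{Keil}, and thin ones without holes take linear
time~\cite{BM}. For all simple orthogonal polygons, linear time suffices to find
a cover within a factor $3$ of the optimum~\cite{LWZ}, or to estimate the
optimum within a factor $8/3$~\cite{GM}.

\paragraph{Contribution.}
We give a new proof of the following result, the main theorem of
Mezei~\cite{Mez}.

\begin{theorem}\label{thm:main}
Given a simple orthogonal polygon with $n$ vertices, one can compute in
$\bigO(n^2)$ time a cover by the minimum number of $r$-stars, together with a
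center and the vertex list of each star.
\end{theorem}

The proof has three parts: Algorithm~\ref{alg} finds a cover
(Theorem~\ref{thm:cover}), the cover is minimum (Theorem~\ref{thm:minmax}), and
the running time is quadratic (Theorem~\ref{thm:time}). The main simplification
is in the second part. In~\cite{Mez} a second algorithm builds an independent
set, and a long nested case analysis relates the runs of the two algorithms.
Here we only look at one round at a time. A round merges two requirements, and
one short lemma (Lemma~\ref{lem:key}) shows that the merge costs nothing. We
also need no perturbation of the polygon and no ancestor data structure.

The change of algorithm matters for correctness too.
Appendix~\ref{app} gives a polygon with $14$ vertices on which a central lemma
of~\cite{Mez} fails, and on which the algorithm of that paper can use three
guards where two suffice. No result of~\cite{Mez} or~\cite{WK} is used below.

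\medskip

Several ingredients are borrowed. The trees of slices come from Gy\H{o}ri,
Hoffmann, Kriegel and Shermer~\cite{GHKS}, and the graph model from~\cite{GM,Mez}.
From~\cite{Mez} we also take the min-max statement, the idea of sorting slices
by their neighbor closest to the root, and the idea of leaving one coordinate of
a guard undecided. Our levels are a graph version of the window partition of a
polygon~\cite{Suri}, which has been applied to other guarding problems with
$r$-vision~\cite{HKW,KKR}. The merging argument is modeled on the contraction of
even pairs and two-pairs in perfect graphs~\cite{FU,HHM}. What is new is a sweep
that alternates between horizontal and vertical slices, level by level, and the
proof that its merges are safe.

\section{Preliminaries and the raster graph}\label{sec:prelim}

\begin{definition}[\cite{Mez}]
A connected bipartite graph $G$ with classes $G_H$ and $G_V$ is
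\emph{tree-based} if there are trees $T_H$ on $G_H$ and $T_V$ on $G_V$ in which
every neighborhood $\Gamma(s)$ of $G$ forms a path.

An edge $hv$ \emph{covers} an edge $h'v'$ (where $h,h'\in G_H$) if $hv'$ and
$h'v$ are edges. A \emph{cover} of $G$ is a set of edges, called \emph{guards},
such that every edge is covered by one of them.
\end{definition}

We call the vertices in $G_H$ \emph{horizontal slices} and those in $G_V$
\emph{vertical slices}. Two slices \emph{cross} if they are adjacent in $G$, and
they are \emph{parallel} if they are in the same class. For parallel $s,t$, let
$[s,t]$ be the tree path between them. We will constantly use the fact that
\emph{a slice crossing $s$ and $t$ crosses all of $[s,t]$}.

\medskip

Let us associate such a graph with $P$. A \emph{chord} is a maximal horizontal
or vertical segment in the closed region $P$, and a \emph{cut} is a chord
containing a vertex of $P$. Deleting the horizontal cuts splits $P$ into
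rectangles that lack their top and bottom sides. Let $G_H$ consist of these
rectangles \emph{and the horizontal cuts themselves}. Including the cuts takes
care of guards that stand on them. In $T_H$, join each rectangle to the two cuts
containing its top and bottom sides. Since $P$ is simple, each rectangle
separates its two cuts in $P$, so $T_H$ is a tree. It has $\bigO(n)$ vertices.
Define $G_V$ and $T_V$ in the same way.

The \emph{raster graph} $G$ joins $h\in G_H$ to $v\in G_V$ if the \emph{pixel}
$h\cap v$ is non-empty. The pixels partition $P$. Every slice is a product of
two intervals and a union of chords of its own direction. Hence
\begin{equation}\label{eq:pixel}
\text{if } h=I\times J \text{ crosses } v=I'\times J', \text{ then }
h\cap v=I'\times J .
\end{equation}
So a chord within a slice $s$ passes through exactly the slices of $\Gamma(s)$,
and it traces a path in their tree. Also, $G$ is connected, because any two
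points of $P$ are joined in $P$ by a path of axis-parallel segments. Thus $G$ is
tree-based.

\begin{lemma}\label{lem:vision}
Let $g\in h\cap v$ and $g'\in h'\cap v'$. The possibly degenerate axis-parallel
rectangle with opposite corners $g,g'$ lies in $P$ if and only if $hv$ covers
$h'v'$.
\end{lemma}
\begin{proof}
If the rectangle lies in $P$, then its other two corners belong to $h\cap v'$
and $h'\cap v$. Conversely, if these two sets are non-empty, then they contain
those corners by~\eqref{eq:pixel}. The four sides then lie in $h,v',h',v$, and
the rectangle lies in $P$ because $P$ has no holes.
\end{proof}

Until Section~\ref{sec:stars}, $G$ is an arbitrary tree-based bipartite graph.

\section{Levels and orders on the slices}\label{sec:order}

Choose any $v_0\in G_V$, and let $h_0$ be an end of the path $\Gamma(v_0)$. Root
the two trees at $v_0$ and $h_0$.

\begin{definition}
Write $x\le y$ if $y$ lies on the tree path from $x$ to the root, so that the
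roots are the \emph{largest} elements. Let $\tp(s)$ be the largest element of
the path $\Gamma(s)$. The \emph{level} $\lambda(s)$ is the distance from $v_0$
to $s$ in $G$. Let $\Gamma^-(s)$ be the set of neighbors of $s$ of level
$\lambda(s)-1$.
\end{definition}

\begin{lemma}\label{lem:level}
Let $x,y$ be parallel slices.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $x\le y$, then $\lambda(x)\ge\lambda(y)$.
\item If $x\le y$ and $\lambda(x)=\lambda(y)$, then
  $\Gamma^-(x)\subseteq\Gamma^-(y)$.
\item If $x,y\le u$, these three slices have the same level, and $x,y$ have a
  common neighbor, then $x$ and $y$ are comparable.
\end{enumerate}
In particular, for $s\ne v_0$ the set $\Gamma^-(s)$ is a chain whose largest
element is $\tp(s)$.
\end{lemma}
\begin{proof}
(a) The two ends of a tree edge have a common neighbor in $G$. Otherwise no
neighborhood would meet both sides of that edge, and $G$ would be disconnected.
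So $\Gamma$ maps subtrees to subtrees. Applying it $\lambda(x)$ times to
$\{v_0\}$, we see that the slices parallel to $x$ of level at most $\lambda(x)$
form a subtree. It contains $x$ and the root, hence $y$.

(b) This is trivial on levels $0$ and $1$. On a level $\ell\ge2$, each
$t\in\Gamma^-(x)$ crosses a slice $w$ of level $\ell-2$. By~(a) we have
$w\not\le y$. So the path $[x,w]\subseteq\Gamma(t)$ contains $y$, and also the
parent of $y$.

(c) Levels $0$ and $1$ are chains, by the choice of $h_0$. On any other level,
suppose that $x,y$ are incomparable. By~(a) we may take $u$ to be their nearest
common ancestor. By the proof of~(b), $u$ has a parent $u'$, and $\Gamma(u')$
meets both $\Gamma(x)$ and $\Gamma(y)$. Three pairwise intersecting paths in a
tree share a vertex, so some slice $t$ crosses $x$, $y$ and $u'$. But these lie
in three different branches at $u$, whereas $\Gamma(t)$ is a path.

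Finally, (a) gives $\tp(s)\in\Gamma^-(s)$, and (c) applies to any two elements
of $\Gamma^-(s)$ with $u=\tp(s)$.
\end{proof}

\begin{definition}
List all slices in decreasing lexicographic order of
\[
\bigl(\lambda(s),\ \depth(\tp(s)),\ \depth(s)\bigr),
\]
where depth is measured in the rooted trees and ties are broken arbitrarily.
Write $s\prec t$ if $s$ comes before $t$. The last slice is $v_0$.
\end{definition}

\begin{lemma}\label{lem:order}
The order $\prec$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $x<y$, then $x\prec y$.
\item If $b\preceq c$ and $c$ crosses some $x\le\tp(b)$, then $c$ crosses
  $\tp(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:level}, $\lambda(x)\ge\lambda(y)$, and in case of equality
$\tp(x)\in\Gamma(y)$, so $\tp(x)\le\tp(y)$. Moreover, $x$ is deeper than $y$.

(b) Both $\tp(b)$ and $\tp(c)$ are ancestors of $x$. If $\tp(c)<\tp(b)$, then
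$c\neq v_0$, and Lemma~\ref{lem:level} gives $\lambda(c)\ge\lambda(b)$. As
$\tp(c)$ is deeper than $\tp(b)$, we get $c\prec b$, a contradiction. Hence
$\tp(b)\in[x,\tp(c)]\subseteq\Gamma(c)$.
\end{proof}

\section{Pending guards, boxes, and independence}

\begin{definition}
A \emph{pending guard} is a pair $(x,z)$ of slices of the same level with
$x\le z$. It is horizontal or vertical according to the direction of its slices.
\end{definition}

Informally, $(x,z)$ is a promise to place a guard where $z$ meets some slice of
$\Gamma^-(x)$. The choice of that slice is postponed.

\begin{definition}
The \emph{box} of an edge or a pending guard is the following subset of
$G_H\times G_V$:
\[
\begin{array}{ll}
\Gamma(v)\times\Gamma(h) & \text{for an edge } hv \text{ with } h\in G_H,\\[2pt]
{[x,z]}\times\Gamma(x) & \text{for a horizontal pending guard } (x,z),\\[2pt]
\Gamma(x)\times[x,z] & \text{for a vertical pending guard } (x,z).
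\end{array}
\]
Two of these objects \emph{meet} if their boxes intersect. A set of them is
\emph{independent} if no two of its members meet. We write $\alpha(D)$ for the
largest size of an independent subset of $D$.
\end{definition}

A guard $hv$ covers an edge exactly when $(h,v)$ lies in the box of that edge.
Therefore every cover has at least $\alpha(E(G))$ guards.

\section{Constructing a cover}\label{sec:cover}

Algorithm~\ref{alg} keeps a set $W$ of guards and a set $L$ of pending guards.
It spends one \emph{round} on each slice $a\ne v_0$. We describe and analyze a
round for horizontal $a$. For vertical $a$, exchange the two directions
throughout; Lemmas~\ref{lem:level} and~\ref{lem:order} hold for both.

\begin{algorithm}[ht]
\DontPrintSemicolon
$W\gets\emptyset$, $L\gets\emptyset$\;
\ForEach{slice $a\ne v_0$, in the order $\prec$}{
  \uIf{$L$ has a member of the form $(a,h)$}{
    $q\gets(a,h)$\;
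  }
  \uElseIf{some edge $ay$ with $y\in\Gamma^-(a)$ is not covered by $W$}{
    $q\gets ay$, for the smallest such $y$ in the chain $\Gamma^-(a)$\;
  }
  \Else{go to the next round\;}
  \eIf{some vertical member of $L$ meets $q$}{
    let $p=(x,z)$ be such a member with $x$ deepest, and delete it from $L$\;
  }{
    $x\gets\tp(a)$, $z\gets\tp(a)$ \tcp*{$p$ does not exist}
  }
  \eIf{$q=(a,h)$}{
    delete $q$ from $L$, and add the guard $hz$ to $W$\;
  }{
    add the pending guard $(\min\{x,y\},z)$ to $L$\;
  }
}
\lIf{$(v_0,v_0)\in L$}{add $h_0v_0$ to $W$}
\Return{$W$}\;
\caption{A minimum cover of a tree-based bipartite graph}\label{alg}
\end{algorithm}

At the start of round $a$, the slices $s\prec a$ are \emph{processed}. The
others, including $a$, are \emph{unprocessed}. We maintain two invariants.
\begin{enumerate}[label=(I\arabic*)]
\item If $(x,z)\in L$, then $x$ is unprocessed, and $z=\tp(b)$ for some
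  processed slice $b$.
\item No two members of $L$ of the same direction meet.
\end{enumerate}

Fix a round $a$ at whose start they hold, and let $L$ refer to that moment. Put
$\ell=\lambda(a)-1$. The next observation follows from (I1) and
Lemma~\ref{lem:order}(b).

\begin{observation}\label{obs}
Horizontal members of $L$ have level $\ell+1$, and vertical ones have level
$\ell$. If $(x',z')\in L$ and an unprocessed slice crosses some slice of
$[x',z']$, then it crosses $z'$.
\end{observation}

Call the round \emph{idle} if no $q$ is chosen, or if $q=ay$, $p$ exists and
$x\le y$. An idle round changes neither $W$ nor $L$.

\begin{lemma}\label{lem:candidates}
Let $(x',z')$ be a vertical member of $L$ that meets $q$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item We have $z'\in\Gamma^-(a)$. If $q=(a,h)$, then $x'\in\Gamma^-(h)$. If
  $q=ay$, then $x'$ is comparable with $y$.
\item If the round is not idle and $(x',z')\ne p$, then $z<x'\le\tp(a)$.
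\end{enumerate}
\end{lemma}
\begin{proof}
(a) The slice $a$ crosses a slice of $[x',z']$, so $z'\in\Gamma^-(a)$ by
Observation~\ref{obs}. In particular, $x'\le\tp(a)$. If $q=(a,h)$, then $x'$
crosses a slice of $[a,h]$, and Lemma~\ref{lem:level}(b) gives
$x'\in\Gamma^-(h)$. If $q=ay$, then $x'$ and $y$ have a common neighbor, and
Lemma~\ref{lem:level}(c) applies with $u=\tp(a)$.

(b) By~(a), either $x$ and $x'$ both lie in the chain $\Gamma^-(h)$, or $y<x$
and $x'$ is comparable with $y$. In both cases $x$ and $x'$ are comparable, so
$x\le x'$ by the choice of $p$. If $x'\le z$, then by Lemma~\ref{lem:level}(b)
the pair $(\tp(x),x')$ lies in the boxes of both $p$ and $(x',z')$, contrary
to~(I2). As $x'$ and $z$ are both ancestors of $x$, it follows that $z<x'$.
\end{proof}

\begin{lemma}\label{lem:invariants}
The round is well defined and preserves \textup{(I1)} and \textup{(I2)}.
\end{lemma}
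\begin{proof}
Whether or not $p$ exists, $z\in\Gamma^-(a)$. If $q=(a,h)$, then $hz$ is an edge
by Lemma~\ref{lem:level}(b). If $q=ay$, then $x$ and $y$ are comparable, and
$(\min\{x,y\},z)$ is a pending guard of level $\ell$ that satisfies (I1) after
the round. By~(I2), at most one member of $L$ has first entry $a$, and it is
deleted. So (I1) is preserved.

A new box appears only in a non-idle round with $q=ay$. It is
$\Gamma(y)\times[y,z]$, which is contained in the box of $q$. A vertical member
$(x',z')\ne p$ of $L$ whose box intersects it would therefore meet $q$. But then
$z<x'$ by Lemma~\ref{lem:candidates}(b), so $[x',z']$ is disjoint from $[y,z]$,
a contradiction.
\end{proof}

\begin{theorem}\label{thm:cover}
Algorithm~\ref{alg} returns a cover of $G$.
\end{theorem}
\begin{proof}
Every edge has the form $bw$ with $w\in\Gamma^-(b)$. Say that a pending guard
$(x,z)$ is \emph{responsible} for $bw$ if $z\in\Gamma^-(b)$ and $x\le w$.

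Suppose that $bw$ is uncovered at the start of round $b$. If $q=(b,h)$ in that
round, then the new guard covers $bw$, since
$\Gamma^-(b)\subseteq\Gamma^-(h)$. Otherwise $q=by$ with $y\le w$, and the
pending guard added in that round is responsible for $bw$. One of four things
later happens to a responsible pending guard $(x,z)$.
\begin{itemize}
\item It serves as $p$ in a round where $q$ is an edge. Then its replacement is
  again responsible.
\item It serves as $p$ in a round $a\succ b$ with $q=(a,h)$. As $a$ crosses
  $z$, Lemma~\ref{lem:order}(b) gives $x\le w\le\tp(b)\le\tp(a)$. The slice $h$
  crosses $x$ and $\tp(a)$, hence $w$. So $hz$ covers $bw$.
\item It serves as $q$. Then the new guard joins $z$ to a slice of
  $\Gamma^-(x)\subseteq\Gamma^-(w)$, and so it covers $bw$.
\item It survives the last round. Then $x=z=w=v_0$ by (I1), and $h_0v_0$
  covers $bw$.\qedhere
\end{itemize}
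\end{proof}

\section{Proving that the cover is minimum}\label{sec:optimal}

The \emph{demands} at the start of a round are the members of $L$, together with
the edges that are not covered by $W$ and have both ends unprocessed. Let $D$ be
the set of demands. We will show that $|W|+\alpha(D)$ never increases.

We keep the notation of round $a$. Note that $q$ is a demand, and so is $p$ if
it exists. A demand $S$ other than a vertical pending guard is either an edge
$cw$ or a horizontal pending guard $(c,h')$. In both cases its box has the form
\[
X_S\times\Gamma(c),\quad\text{where $X_S$ is a path in $T_H$, $c\in X_S$, and
$a\preceq c$.}
\]
We call $c$ the \emph{row} of $S$. The row of $q$ is $a$.

\begin{lemma}\label{lem:key}
Suppose that the round is not idle and that $p$ exists. Let
$S,T\in D\setminus\{p,q\}$. If $S$ meets $p$ but not $q$, and $T$ meets $q$ but
not $p$, then $S$ meets $T$.
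\end{lemma}
\begin{proof}
By (I2), $S$ is not a vertical pending guard. Its row $c$ crosses $z$ by
Observation~\ref{obs}, and hence $\tp(a)$ by Lemma~\ref{lem:order}(b). Since $S$
does not meet $q$, we have $c\notin X_q$.

If $T$ is a vertical pending guard $(x',z')$, then
$x'\in[z,\tp(a)]\subseteq\Gamma(c)$ by Lemma~\ref{lem:candidates}(b). So
$(c,x')$ lies in the boxes of both $S$ and $T$.

Otherwise let $d$ be the row of $T$. As $T$ meets $q$, the path $X_T$ intersects
$X_q$, and $d$ crosses $\tp(a)$ by Lemma~\ref{lem:order}(b). We claim that some
slice of $X_T$ crosses $x$. Recall that $y<x\le\tp(a)$ if $q=ay$.
\begin{itemize}
\item Let $q=(a,h)$. Then $T$ is an edge by (I2), so $h\in X_T$ by
  Observation~\ref{obs}. By Lemma~\ref{lem:candidates}(a), $h$ crosses $x$.
\item Let $q=ay$, and let $T$ be a horizontal pending guard. Some slice of $X_T$
  crosses $y$. It also crosses $\tp(a)\in\Gamma^-(d)$ by
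  Lemma~\ref{lem:level}(b), so it crosses $x$.
\item Let $q=ay$, and let $T$ be an edge $dw$. Let $s$ be the earlier of $y$ and
  $w$ in the order $\prec$. Since $w$ is unprocessed, $s$ has level $\ell$. The
  slices $y$ and $w$ have a common neighbor, so both cross $\tp(s)$ by
  Lemma~\ref{lem:order}(b). Thus $\tp(s)\in X_T$ and
  $\tp(s)\in\Gamma^-(y)\subseteq\Gamma^-(x)$.
\end{itemize}
This proves the claim. As $T$ does not meet $p$, it follows that $d$ does not
cross $z$.

The slices $a,c,d$ all lie on the path $\Gamma(\tp(a))$, so one of them lies
between the other two. We have $d\notin[a,c]$, because $a$ and $c$ cross $z$. We
also have $a\notin[c,d]$: since $a\ne c,d$, it would otherwise be a proper
ancestor of $c$ or of $d$, contradicting $a\preceq c,d$ by
Lemma~\ref{lem:order}(a). Therefore
\[
c\in[a,d]\subseteq X_q\cup X_T .
\]
So $c\in X_T$, and $(c,\tp(a))$ lies in the boxes of both $S$ and $T$.
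\end{proof}

\begin{lemma}\label{lem:potential}
No round increases $|W|+\alpha(D)$.
\end{lemma}
\begin{proof}
An idle round can only delete demands, so consider a round that is not idle.
Call $S\in D\setminus\{p,q\}$ \emph{absorbed} if it meets $q$, and also meets
$p$ in case $p$ exists. An absorbed demand is not a vertical pending guard,
by~(I2) or by the non-existence of $p$. Its row crosses $z$, by
Observation~\ref{obs} or by Lemma~\ref{lem:order}(b), respectively. Also, $X_S$
intersects $X_q$. Consequently:
\begin{itemize}[nosep]
\item if $q=ay$, then $S$ meets the new pending guard $(y,z)$;
\item if $q=(a,h)$, then $S$ is an edge by (I2) and $h\in X_S$ by
  Observation~\ref{obs}, so the new guard $hz$ covers $S$.
\end{itemize}

Let $I$ be a largest independent set of demands after the round. If $q=ay$ and
$(y,z)\notin I$, then $I\subseteq D$ and we are done. Otherwise put
$J=I\setminus\{(y,z)\}$ if $q=ay$, and $J=I$ if $q=(a,h)$. In both cases it
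suffices to prove $\alpha(D)\ge|J|+1$.

By the above, $J\subseteq D\setminus\{p,q\}$ contains no absorbed demand. If $p$
does not exist, this says that $J\cup\{q\}$ is independent. If $p$ exists, then
$J\cup\{p\}$ or $J\cup\{q\}$ is independent. Indeed, otherwise $J$ would contain
two demands $S,T$ as in Lemma~\ref{lem:key}, and these would meet.
\end{proof}

\begin{theorem}\label{thm:minmax}
Algorithm~\ref{alg} returns a minimum cover of $G$, and its size is
$\alpha(E(G))$.
\end{theorem}
\begin{proof}
Initially $|W|+\alpha(D)=\alpha(E(G))$. After the last round the only possible
demand is $(v_0,v_0)$, so the output has at most $|W|+\alpha(D)$ guards. By
Lemma~\ref{lem:potential}, this is at most $\alpha(E(G))$. The output is a cover
by Theorem~\ref{thm:cover}, and no cover has fewer than $\alpha(E(G))$ guards.
\end{proof}

\section{Running the algorithm in quadratic time}

\begin{theorem}\label{thm:time}
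Given a tree-based bipartite graph with $N$ vertices and its two trees,
Algorithm~\ref{alg} can be run in $\bigO(N^2)$ time.
\end{theorem}
\begin{proof}
The adjacency matrix, levels, depths, tops and the order $\prec$ take
$\bigO(N^2)$ time. We also tabulate the ends of the path
$\Gamma(s)\cap\Gamma(t)$ for all parallel $s,t$. For a fixed $s$, one traversal
projects every vertex of the tree to its nearest vertex on $\Gamma(s)$. If the
projections of the two ends of $\Gamma(t)$ lie in $\Gamma(t)$, then they are the
ends of the intersection. Otherwise the intersection is empty. This takes
$\bigO(N)$ time for each $s$.

Each round adds at most one element to $W\cup L$, so both sets have size
$\bigO(N)$. In round $a$, a guard $h'v'$ covers $aw$ exactly when
$v'\in\Gamma(a)$ and $w\in\Gamma(a)\cap\Gamma(h')$. So the covered edges at $a$
correspond to $\bigO(N)$ known subpaths of $\Gamma(a)$. As in~\cite{Mez}, we
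mark their ends and walk along $\Gamma(a)$ with a counter. This finds $q$ in
$\bigO(N)$ time.

By Lemma~\ref{lem:candidates}(a), a vertical $(x',z')\in L$ meets $q=(a,h)$
exactly when $az'$ and $hx'$ are edges. It meets $q=ay$ exactly when $az'$ is an
edge and $\Gamma(x')\cap\Gamma(y)\ne\emptyset$. These are table lookups, so $p$
is also found in $\bigO(N)$ time.
\end{proof}

\section{Computing the \texorpdfstring{$r$}{r}-stars}\label{sec:stars}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The axis-parallel lines through the vertices of $P$ divide the plane into a grid
of $\bigO(n^2)$ cells: points, open segments and open rectangles. A parity scan
finds the open rectangles in $P$, and the other cells of $P$ are those on their
boundaries. Every slice is a union of cells, so scanning the grid by rows and by
columns yields the slices, the two trees and the raster graph $G$ in
$\bigO(n^2)$ time.

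By Theorems~\ref{thm:minmax} and~\ref{thm:time}, we obtain a minimum cover $W$
of $G$ in $\bigO(n^2)$ time, and $|W|=\bigO(n)$. If $k$ $r$-stars cover $P$, then
by Lemma~\ref{lem:vision} the edges whose pixels contain their centers cover
$G$. Hence $k\ge|W|$.

For each $hv\in W$ choose a point $g\in h\cap v$, and let $\Star(g)$ be the set
of points $r$-visible from $g$. It is the union of the finitely many maximal
non-degenerate rectangles of $P$ that contain $g$, so it is a closed $r$-star.
By Lemma~\ref{lem:vision}, outside the two axis-parallel lines through $g$ it
coincides with the union of the pixels of the edges covered by $hv$. That union
is
\[
\bigcup_{h'\in\Gamma(v)}R_{h'},\qquad\text{where}\quad
R_{h'}=\bigcup_{v'\in\Gamma(h')\cap\Gamma(h)}h'\cap v' .
\]
So the union of our $|W|$ stars is closed and contains all of $P$ outside
finitely many lines. It therefore equals $P$.

It remains to list the vertices. By~\eqref{eq:pixel}, each $R_{h'}$ is a
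possibly degenerate rectangle, and the tabulated ends of
$\Gamma(h')\cap\Gamma(h)$ give its corners in constant time. The set $\Star(g)$
equals the union of the closures of the non-degenerate $R_{h'}$, because both
sets are finite unions of closed non-degenerate rectangles and they agree
outside finitely many lines. These rectangles are stacked along the vertical
line through $g$, in the order of the path $\Gamma(v)$. Following their right
sides upward and their left sides downward gives the vertex list of $\Star(g)$
in $\bigO(n)$ time.
\end{proof}

\appendix

\section{A counterexample to the earlier algorithm}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. It follows the
conventions of~\cite{Mez}: cuts are not slices, the roots are the smallest
elements, and $\prec$ is the order defined in Section~4 of that paper.

Remove the unit squares $[2,3]\times[0,1]$, $[0,1]\times[2,3]$ and
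$[4,5]\times[4,5]$ from $[0,5]^2$, and let $P$ be the closure of the rest.
Figure~\ref{fig} lists its horizontal slices $h_i$. The vertical slice $v_i$ is
the mirror image of $h_i$ in the main diagonal. The two guards $h_0v_0$ and
$h_3v_3$ cover every edge.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,baseline=(current bounding box.center)]
\filldraw[fill=gray!15,thick] (0,0)--(2,0)--(2,1)--(3,1)--(3,0)--(5,0)--(5,4)
 --(4,4)--(4,5)--(0,5)--(0,3)--(1,3)--(1,2)--(0,2)--cycle;
\draw[dashed] (0,1)--(2,1) (3,1)--(5,1) (1,2)--(5,2) (1,3)--(5,3) (0,4)--(4,4);
\node at (1.35,0.5) {$h_0$};
\node at (2.3,1.5) {$h_1$};
\node at (2.3,2.5) {$h_2$};
\node at (2.3,3.5) {$h_3$};
\node at (2.3,4.5) {$h_4$};
\node at (4,0.5) {$h_5$};
\fill (0.5,0.5) circle (3.5pt);
\fill (3.5,3.5) circle (3.5pt);
\end{tikzpicture}
\qquad
$\begin{array}{c|c|l|c}
 & \text{slice} & \Gamma & \min\Gamma\\ \hline
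h_0 & [0,2]\times[0,1] & v_0,v_1 & v_0\\
h_1 & [0,5]\times[1,2] & v_0,v_1,v_2,v_3,v_4 & v_0\\
h_2 & [1,5]\times[2,3] & v_1,v_2,v_3,v_4 & v_1\\
h_3 & [0,5]\times[3,4] & v_5,v_1,v_2,v_3,v_4 & v_1\\
h_4 & [0,4]\times[4,5] & v_5,v_1,v_2,v_3 & v_1\\
h_5 & [3,5]\times[0,1] & v_3,v_4 & v_3
\end{array}$
\caption{A polygon covered by the two marked guards.}\label{fig}
\end{figure}

The slice $v_0$ is a leaf of $T_V$, so $h_0,v_0$ are admissible roots
in~\cite{Mez}. They force the orders $h_0\prec\dots\prec h_5$ and
$v_0\prec\dots\prec v_5$. We have $h_4,h_5\in\Gamma(v_3)$,
$h_3,h_5\in\Gamma(v_4)$ and $h_3,h_4\in\Gamma(v_5)$. From these premises the
last lemma of Section~4 of~\cite{Mez} concludes that $h_4\in\Gamma(v_4)$, which
is false.

Algorithm~1 of~\cite{Mez} visits $v_5,\dots,v_0$ in this order. It first creates
the semi-guard $(h_4,v_5)$. The edge $h_5v_4$ is then uncovered and
$h_4\notin\Gamma(v_4)$, so it creates $(h_5,v_4)$. These two semi-guards cover
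every edge except $h_0v_0$. Since neither $h_4$ nor $h_5$ crosses $v_0$, the
last iteration creates a third semi-guard. The output is therefore not minimum.

\end{document}
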